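\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf A $C_2$-Cofinite Vertex Operator Algebra\\[3pt]
with No Rational Extension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
It is proved that a simple, self-dual, $C_2$-cofinite vertex operator algebra of CFT-type need not be a conformal subalgebra of a rational vertex operator algebra. The example is the simple principal $W$-algebra of type $D_4$ at level $-38/7$. We show that it is \emph{maximal}: it is not a proper conformal subalgebra of any simple vertex operator algebra, even one with negative weights. For an infinite family of levels we show that there is no proper conformal extension of CFT-type.
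MSC: 17B69
\end{abstract}

\section{Introduction}

The usual way to produce a $C_2$-cofinite vertex operator algebra that is not rational is to cut it out of a rational one. The triplet algebras \cite{AM1} are kernels of screening operators in lattice theories with a shifted Virasoro element. Their finite orbifolds \cite{ALM}, the even symplectic fermion algebras \cite{Ab} and the algebras of Feigin and Tipunin \cite{FT} are likewise conformal subalgebras of lattice theories. (See \cite{AM2} for a survey.) This raises a basic question, which to our knowledge has been open: is \emph{every} simple $C_2$-cofinite vertex operator algebra a conformal subalgebra of a rational one?

We show that the answer is no. Let $V=W_{-38/7}(\mathfrak{so}_8)$ be the simple principal $W$-algebra of type $D_4$ at level $-38/7$. It is self-dual, of CFT-type, and has central charge $-50$. Adamovi\'c and Vukorepa \cite{AV} recently proved that it is $C_2$-cofinite and not rational. Our main result (Theorem \ref{main}) is as follows:
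\begin{equation}\label{statement}
\parbox{0.82\textwidth}{\emph{The only simple vertex operator algebra that contains $V$ as a conformal subalgebra is $V$ itself. No rational vertex operator algebra contains $V$ as a conformal subalgebra.}}
\end{equation}

The larger algebra in (\ref{statement}) is not assumed to be self-dual or of CFT-type. This generality is needed for the question at hand. The lattice theory containing a triplet algebra is not self-dual, and shifted lattice theories may have negative weights \cite{DM4}. Moreover, $V$ does have modules of negative integral weight \cite{AV}.

The closest earlier result is categorical. Ostrik and Utiralova \cite{OU} used tilting modules for quantum $G_2$ to construct a nondegenerate braided tensor category that is not Witt equivalent to a semisimple one; see also \cite{Sub}. We use no tensor categories. Instead, we first show that an irreducible $V$-module of integral lowest weight has lowest weight at most $0$. This rules out extensions of CFT-type. We then show that any other simple extension must contain a Heisenberg algebra. The effective central charge of $V$ is $10/7$, and there is no way to make up the remaining $3/7$.

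The main Theorem is stated in Section 3, where it is deduced from three Propositions. These are proved in Sections 4 and 5. Some consequences are given in Section 6.

\section{Background}

A vertex operator algebra $A=\bigoplus_{n\in\Z}A_n$ is defined over $\C$, with $\dim A_n<\infty$ and $A_n=0$ for $n\ll0$. It is of \emph{CFT-type} if $\bigoplus_{n\le0}A_n=\C\one$. We write $Y(a,z)=\sum a_nz^{-n-1}$, and $o(a)=a_{\wt a-1}$ for homogeneous $a$. A subalgebra is \emph{conformal} if it has the same Virasoro element $\omega$ as $A$, and $A$ is then a \emph{conformal extension} of it. \emph{Rational} means that all admissible modules are completely reducible. For a module $M$, the span of all $a_{-2}m$ is $C_2(M)$, and $M$ is \emph{$C_2$-cofinite} if $\dim M/C_2(M)<\infty$.

Put $q=e^{2\pi i\tau}$ and
$$Z_M(v,\tau)=\tr_M o(v)q^{L(0)-c/24},\qquad Z_M(\tau)=Z_M(\one,\tau).$$
The \emph{growth} of $M$ is $\limsup_{t\to0^+}(12t/\pi)\log Z_M(it)$. We say that $M$ has \emph{sharp growth} $g$ if $Z_M(it)e^{-\pi g/12t}$ lies between two positive constants for small $t>0$. The rank one Heisenberg algebra $M(1)$ has growth $1$. A vertex operator algebra generated by its Virasoro element is either universal, of growth $1$, or a minimal model $L(c_{a,b},0)$ with $c_{a,b}=1-6(a-b)^2/ab$ and $a,b\ge2$ coprime. In the latter case all weak modules are completely reducible \cite{DLM1}, and the irreducible ones have growth $1-6/ab$. Here we include $L(c_{2,3},0)=\C$.

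Let $A_{[n]}$ be the $n$-eigenspace of Zhu's operator $L[0]=L(0)+\frac12L(1)-\frac16L(2)+\cdots$.

\begin{thm}\label{modular}
{\rm(\cite{Z}, \cite[Sections 5, 6 and 8]{DLM2})}
Let $A$ be simple and $C_2$-cofinite, and let $v\in A_{[n]}$. Then $\tau^{-n}Z_A(v,-1/\tau)$ is a finite sum of terms $\tau^jq^sf(q)$, where $j\ge0$ is an integer, $s\in\C$, and $f$ is a convergent power series. If $A$ is also rational, only $j=0$ occurs.
\end{thm}

Next we describe the $W$-algebras. Let $\g=\mathfrak{so}_8$, with Cartan subalgebra $\h\cong\h^*=\C^4$, root system $\Delta=\{\pm e_i\pm e_j\}$, root lattice $Q$, weight lattice $P$ and Weyl group $W$. The Weyl vector is $\rho=(3,2,1,0)$ and the highest root is $\theta=e_1+e_2$. The only root of height $4$ is $\beta=e_1+e_3$. Throughout the paper,
$$u\ge7\ \mbox{is an odd integer},\qquad \kappa=4/u,\qquad k=\kappa-6,\qquad r=u-4.$$
Let $V^k$ be the universal affine vertex operator algebra of $\g$ at level $k$, let $N$ be its maximal ideal, and let $L_k=V^k/N$. Write $V(u)=W_k(\g)$ for the simple principal $W$-algebra. It has central charge $4-42r^2/u$ and is strongly generated in weights $2,4,4,6$. Thus it is of CFT-type with zero weight one space, hence self-dual.

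We need three facts about the Drinfeld--Sokolov functor $H$.

\medskip\noindent
(W1) The functor $H$ is exact on the Kazhdan--Lusztig category of level $k$. It sends the Weyl module $V^k(\nu-\rho)$ to a module with character
$$\eta(\tau)^{-4}\sum_{w\in W}\det(w)\,q^{|\nu-\kappa w\rho|^2/2\kappa}.$$
Since $u\ge6$ the level is nondegenerate, and $H(L_k)=V(u)$. See \cite{FKW}, \cite{A1}, \cite{A2}.

\medskip\noindent
(W2) Let $X\subseteq\g^*\cong\g$ be the zero set of the image of $N$ in $V^k/C_2(V^k)=S(\g)$. If $X$ consists of nilpotent elements then $V(u)$ is $C_2$-cofinite \cite{A2}.

\medskip\noindent
(W3) The lowest weight of an irreducible $V(u)$-module has the form
\begin{equation}\label{weight}
\frac{|ux|^2-14r^2}{8u},\qquad x\in\h^*,
\end{equation}
where the image $I$ of $N$ in the Zhu algebra $U(\g)$ of $V^k$ annihilates the Verma $\g$-module of highest weight $wx-\rho$ for every $w\in W$.

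\medskip
To see (W3), recall that an irreducible module is given by a central character of $U(\g)$, say that of $x-\rho$, and that its lowest weight is (\ref{weight}) \cite{A1}. By \cite[Theorem 8.1]{A3}, the Zhu algebra of $H(L_k)$ is the Whittaker reduction of $U(\g)/I$. So $I$ annihilates the Whittaker module with this central character. By Kostant's theorem \cite{Ko}, the annihilator of that module is generated by the kernel of the central character.

Finally, we need the character of $L_k$. Extend $\operatorname{ch}V^k(\nu-\rho)$ to all $\nu\in P$ so that it is $W$-alternating in $\nu$. Then
\begin{equation}\label{KW}
\operatorname{ch}L_k=\frac18\sum_{\nu\in\rho+4Q}(\beta,\nu)\operatorname{ch}V^k(\nu-\rho),
\end{equation}
where the top space of $V^k(\nu-\rho)$ has weight $u(|\nu|^2-14)/8$. At level $-2$, that is for $u=1$, this is the formula of Kac and Wakimoto \cite{KW}, whose proof was completed by Bezrukavnikov, Kac and Krylov \cite{BKK}. For any odd $u$, the integral simple roots of the vacuum weight are the finite simple roots together with $u\delta-\theta$. The shifted vacuum weight takes the values $1,1,1,1,-1$ on their coroots, independently of $u$. The coefficients in the character depend only on these data, by the theorem of Kashiwara and Tanisaki \cite[Theorem 1.1]{KT}. So (\ref{KW}) holds for all odd $u$.

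\section{The main Theorem}

\begin{thm}\label{main}
Let $V=V(7)=W_{-38/7}(\mathfrak{so}_8)$, and let $A$ be any conformal extension of $V$. Then the following hold:

\smallskip
(a) If $A$ is simple then $A=V$.

(b) In general, $A=V\oplus I$ for an ideal $I$ of $A$.

(c) $A$ is not rational.
\end{thm}

The proof rests on the next three results.

\begin{prop}\label{pA}
$V(u)$ is $C_2$-cofinite and not rational. Moreover, $V(7)$ has sharp growth $10/7$.
\end{prop}

For $u=7$ the first assertion is the theorem of \cite{AV}. We include a proof because it costs only a few lines in Section 4.

\begin{prop}\label{pB}
No irreducible $V(u)$-module has a positive integer as its lowest weight.
\end{prop}

\begin{prop}\label{pC}
A simple $C_2$-cofinite vertex operator algebra of sharp growth $g$, where $7/5<g<3/2$, is of CFT-type.
\end{prop}

\noindent{\bf Proof of Theorem \ref{main}: }
By Proposition \ref{pB}, every nonzero subquotient of the $V$-module $A$ contains a nonzero state of weight at most $0$. So $A$ has finite length, and
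\begin{equation}\label{generated}
\mbox{$A$ is generated as a $V$-module by $\bigoplus_{n\le0}A_n$.}
\end{equation}
Irreducible $V$-modules are $C_2$-cofinite \cite[Proposition 5.2]{ABD}. Hence $A$ is $C_2$-cofinite as a $V$-module, and a fortiori as a vertex operator algebra.

For Li's decreasing filtration, the associated graded of a $V$-module $M$ is generated by $M/C_2(M)$ over the commutative algebra $\operatorname{gr}V$ \cite[Section 4]{Li}. Apply this to $M=A$. If $n_1,\dots,n_l$ are the weights of a homogeneous basis of $M/C_2(M)$, we get
$$Z_V(it)\le Z_A(it)\le Z_V(it)\sum_je^{-2\pi n_jt}.$$
By Proposition \ref{pA}, $A$ has sharp growth $10/7$. If $A$ is simple, it is of CFT-type by Proposition \ref{pC}, and (\ref{generated}) gives $A=V$. This proves (a).

For (b), let $I$ be a maximal ideal of $A$. As $V$ is simple, it embeds conformally in $A/I$, and (a) applies. For (c), a quotient of a rational vertex operator algebra is rational, whereas $A/I\cong V$ is not. \qed

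\section{The conformal weights and character of $V(u)$}

We begin by locating singular vectors in $V^k$. Every $\nu\in\rho+4Q$ has $|\nu|^2\equiv6\pmod8$. The regular ones with $|\nu|^2\le30$ are $W$-conjugate to $\rho$, $(5,2,1,0)$ or $(4,3,2,\pm1)$. Those conjugate to $(5,2,1,0)$ are $(-5,2,1,0)$ and $(-1,2,5,0)$. Those conjugate to $(4,3,2,\pm1)$ are $(3,-2,1,\mp4)$ and $(-1,-2,-3,\mp4)$. Each of these six contributes $-\frac12$ times a Weyl character to (\ref{KW}). So the lowest weight space of $N$ is
$$N_{2u}=S_1\oplus S_2\oplus S_3,$$
where $S_1$ is the irreducible $\g$-module of highest weight $2e_1$, and $S_2,S_3$ are its images under triality. This space is annihilated by $\g\otimes t\C[t]$.

Let $S$ be one of the $S_j$, let $S^0$ be its zero weight space, and put $E=(S^0)^*$. For $S=S_1$, the group $W$ acts on $E$ through the standard $3$-dimensional representation of the symmetric group on four letters. The reflections in $e_i\pm e_j$ both act as the transposition $(i\,j)$.

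Let $M(x)$ be the Verma $\hat\g$-module of level $k$ and highest weight $x-\rho$, with highest weight vector $m$. Define a polynomial map $p=p_S:\h^*\to E$ by
$$o(v)m=\langle p(x),v\rangle m,\qquad v\in S^0.$$
It has degree at most $2u$. Its part of degree $2u$ is obtained by restricting the image of $S^0$ in $S(\g)$ to $\h^*$.

The map $p$ is not zero. For if $p(x)=0$, the images of the modes of $S$ span a proper submodule of $M(x)$. This submodule is nonzero: for $v\ne0$, the leading PBW term of $v_{-1}m$ reduces to that of $v$ when the variables from $\g\otimes1$ are set to zero. But $M(x)$ is irreducible for generic $x$ \cite{KK}.

Let $\alpha_1,\dots,\alpha_4$ be the simple roots. Set $n_i(x)=(\alpha_i,x)$ for $i\ge1$, and $n_0(x)=\kappa-(\theta,x)$. Let $\sigma_i$ be the affine reflection in the hyperplane $n_i=0$, and $s_i\in W$ its linear part. The next identity is a case of invariance under the dynamical Weyl group \cite{EV}.

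\begin{lem}\label{lrefl}
For $0\le i\le4$ we have
$$p(\sigma_ix)=s_i\Big(1+\frac{1-s_i}{n_i(x)-1}\Big)p(x).$$
\end{lem}

\pf
By Zariski density we may assume that $n=n_i(x)$ is an integer greater than $1$. Let $e,f$ be the $i$th pair of Chevalley generators of $\hat\g$. Then $f^nm$ generates a copy of $M(\sigma_ix)$.

Since $S$ is annihilated by $\g\otimes t\C[t]$, its modes transform under $\hat\g$ as the loop module $S\otimes\C[t,t^{-1}]$. The weights of $S$ take values at most $2$ on coroots. So if $v\in S^0$ and $s_iv=v$, then $o(v)$ commutes with $f$, and $\langle p(\sigma_ix),v\rangle=\langle p(x),v\rangle$.

If $s_iv=-v$, then $o(v)$ is the middle vector of a $3$-dimensional $\mathfrak{sl}_2$-module. Thus $F=[f,o(v)]$ satisfies $[f,F]=0$ and $[e,F]=2o(v)$. We have $Fm=y\,fm$ for a scalar $y$, and applying $e$ gives $(n-1)y=2\langle p(x),v\rangle$. From $o(v)f^nm=f^no(v)m-nf^{n-1}Fm$ we obtain
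$$\langle p(\sigma_ix),v\rangle=\langle p(x),v\rangle-ny=-\frac{n+1}{n-1}\langle p(x),v\rangle.$$
The two cases together give the Lemma. \qed

For $\gamma\in Q$, write translation by $\kappa\gamma$ as a reduced word in the $\sigma_i$. Its inversions are the affine roots $(\alpha,x)+j\kappa$ with $(\alpha,\gamma)>0$, where $0\le j<(\alpha,\gamma)$ if $\alpha$ is positive and $1\le j\le(\alpha,\gamma)$ if $\alpha$ is negative. Lemma \ref{lrefl} gives
\begin{equation}\label{translate}
p(x+\kappa\gamma)=\prod_{(\alpha,j)}\Big(1+\frac{1-s_\alpha}{(\alpha,x)+j\kappa-1}\Big)p(x),
\end{equation}
the product being over the inversions in a suitable order.

\begin{lem}\label{lfinite}
The common zero set $\mathcal Z$ of $p_{S_1},p_{S_2},p_{S_3}$ is finite, and $V(u)$ is $C_2$-cofinite.
\end{lem}

\pf
Let $\bar p$ be the homogeneous part of $p$ of highest degree $d$. Comparing terms of degree $d-1$ in (\ref{translate}) gives
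\begin{equation}\label{KZ}
\kappa\,\partial_\gamma\bar p(x)=\sum_{\alpha>0}\frac{(\alpha,\gamma)}{(\alpha,x)}(1-s_\alpha)\bar p(x),
\end{equation}
first for $\gamma\in Q$ and then, by linearity, for all $\gamma$. (This is the radial identity used by Arakawa and Yan \cite{AY} at boundary admissible levels.) The operator $\sum_{\alpha>0}(1-s_\alpha)$ acts on $E$ as $8$. Taking $\gamma=x$, we find $d=8/\kappa=2u$.

We claim that the three maps $\bar p$ have no common zero $x_0\ne0$. The roots orthogonal to $x_0$ form a proper Levi subsystem $\Delta_0$. Either all its components have type $A_1$ or $A_2$, or it has type $A_3$. In the latter case we may use $W$ and triality to assume that $\Delta_0=\{\pm e_i\pm e_j\mid 2\le i<j\le4\}$. Take $S=S_1$. For each component $\Delta'$ of $\Delta_0$, the eigenvalues of $C'=\sum_{\alpha\in\Delta',\,\alpha>0}(1-s_\alpha)$ on $E$ then lie in $\{0,2,3,6\}$.

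Let $\phi(y)$ be the lowest nonzero homogeneous term of $\bar p(x_0+y)$. It satisfies (\ref{KZ}) with the sum restricted to $\Delta_0$. So it is constant in the directions orthogonal to $\Delta_0$. If $\mathcal E'$ is the Euler operator of the span of $\Delta'$, then $\kappa\mathcal E'\phi=C'\phi$. As $u$ is odd, none of $2,3,6$ is an integral multiple of $\kappa$. Hence $\mathcal E'\phi=0$ for every component. Therefore $\phi$ is a nonzero constant, which proves the claim.

It follows that $\mathcal Z$ is finite. Since $d=2u$, it also follows that $X\cap\h=\{0\}$. The set $X$ is closed and stable under the adjoint group, so it contains the semisimple part of each of its elements. Thus it consists of nilpotent elements, and (W2) applies. \qed

\noindent{\bf Proof of Proposition \ref{pB}: }
Let $x$ be as in (W3), so that $Wx\subseteq\mathcal Z$. Put $\mu=ux$ and
$$\Phi=\{\alpha\in\Delta\mid(\alpha,\mu)\in\{r,\,r-4,\,r-8,\dots\}\}.$$
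We first show that
\begin{equation}\label{half}
\mbox{for every nonzero $\gamma\in\mathbb Q^4$ there is $\alpha\in\Phi$ with $(\alpha,\gamma)>0$.}
\end{equation}
Suppose that $\gamma$ violates this. After scaling $\gamma$ and applying an element of $W$ to both $x$ and $\gamma$, we may assume that $\gamma\in Q$ and $-\gamma$ is dominant. Then all the inversions in (\ref{translate}) have $j\ge1$. A vanishing denominator would give $(\alpha,\mu)=u-4j$ with $(\alpha,\gamma)>0$, which we have excluded. So $x+\kappa\gamma\in\mathcal Z$. The same holds for every positive multiple of $\gamma$, contrary to Lemma \ref{lfinite}.

By (\ref{half}), $\Phi$ spans $\h^*$ and has at least five elements. It contains no pair $\pm\alpha$, because $r$ is odd. So the roots taking integral values on $\mu$ form a closed subsystem of rank $4$ with at least ten elements. The only proper closed subsystems of rank $4$ have type $4A_1$. Therefore $\mu\in P$.

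Now assume that the weight (\ref{weight}) is an integer. Then $|\mu|^2\equiv6\pmod8$. Vectors in $P\setminus\Z^4$ have odd norm, so $\mu\in\Z^4$. After a signed permutation of the coordinates we have $\mu=(a,b,c,d)$ with
$$a\equiv b\equiv r,\quad c\equiv2,\quad d\equiv0\pmod4,\qquad a\ge b,\qquad c,d\ge0.$$
Then $\Phi\subseteq\{e_1\pm e_4,\ e_2\pm e_4,\ -e_1\pm e_3,\ -e_2\pm e_3\}$. Taking $\gamma=e_4,\,e_3,\,e_1,\,-e_2$ in (\ref{half}) gives
$$b+d\le r,\qquad c-a\le r,\qquad a-d\le r,\qquad -b-c\le r.$$
Taking $\gamma=(1,-1,1,1)$ gives $a+d\le r$ or $c-b\le r$. The substitution $(a,b,c,d)\mapsto(-b,-a,d,c)$ interchanges these two alternatives and preserves the set of other inequalities. So we may assume that $a+d\le r$. Then
$$0\le d\le r-a,\qquad 0\le c\le r+a,\qquad -(2r+a)\le b\le a.$$
In particular $|a|\le r$, and
$$|\mu|^2\le a^2+(2r+a)^2+(r+a)^2+(r-a)^2=4a^2+4ra+6r^2\le14r^2.$$
So the weight (\ref{weight}) is at most $0$. \qed

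\noindent{\bf Proof of Proposition \ref{pA}: }
$C_2$-cofiniteness is part of Lemma \ref{lfinite}. Apply (W1) to (\ref{KW}) and put $y=u\nu-4w\rho$. This gives
$$Z_{V(u)}(\tau)=\frac1{8u\,\eta(\tau)^4}\sum_{w\in W}\det(w)\sum_{y\in u\rho-4w\rho+4uQ}(\beta,\,y+4w\rho)\,q^{|y|^2/8u}.$$
Set
$$D(\mu)=\sum_{w\in W}\det(w)e^{-2\pi i(\mu,w\rho)/u}=2^{12}\prod_{\alpha>0}\sin\frac{\pi(\alpha,\mu)}u.$$
Poisson summation yields, for a nonzero constant $C$,
\begin{equation}\label{S}
Z_{V(u)}(-1/\tau)=\frac C{\eta(\tau)^4}\sum_{\mu\in P}e^{\pi i(\mu,\rho)/2}\Big(\frac{2iu}\pi\,\partial_\beta D(\mu)-\tau(\beta,\mu)D(\mu)\Big)q^{|\mu|^2/8u}.
\end{equation}

The regular weights of norm $14$ are the conjugates of $\rho$. Hence the coefficient of $\tau q^{14/8u}$ in the sum is a nonzero multiple of
$$D(\rho)\cdot\partial_\beta\Big(\prod_{\alpha>0}\sin\frac{\pi(\alpha,y)}4\Big)\Big|_{y=\rho}.$$
Here $D(\rho)\ne0$ because $u\ge7$. The derivative is nonzero because the factor $\alpha=\beta$ is the only one that vanishes at $\rho$. By Theorem \ref{modular}, $V(u)$ is not rational.

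Now let $u=7$. A weight orthogonal to two or more positive roots contributes nothing to (\ref{S}). The only other weights of norm less than $9$ are the conjugates of $(2,1,1,0)$. They have norm $6$, and $D$ vanishes on them. So for some constant $C'$,
$$Z_{V(7)}(-1/\tau)=q^{-1/6}\big(C'q^{6/56}+O(|\tau q^{9/56}|)\big)\qquad(\tau\to i\infty).$$
If $C'=0$, the growth of $V(7)$ is at most $1/7$. This is impossible: $-50$ is not a minimal central charge, so the Virasoro subalgebra already has growth $1$. Therefore $V(7)$ has sharp growth $24(\frac16-\frac6{56})=\frac{10}7$. \qed

\section{States of nonpositive weight and Heisenberg subalgebras}

In this Section we prove Proposition \ref{pC}. Thus $A$ is simple and $C_2$-cofinite, of sharp growth $g$. The states of nonpositive weight in a simple vertex operator algebra were studied in \cite{DM3}. The idea of controlling the weight one space by modular invariance comes from \cite{DM2}.

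We have $C_2(A)\ne A$. Otherwise induction on the weight would show that the Zhu algebra of $A$ is zero, although it acts unitally on the lowest weight space of $A$. So the finite-dimensional commutative algebra $A/C_2(A)$ has a character. We regard it as a linear form $\e$ on $A$:
\begin{equation}\label{eps}
\e(\one)=1,\qquad\e(a_{-1}b)=\e(a)\e(b),\qquad\e(a_nb)=0\quad(n\le-2).
\end{equation}
Homogeneous elements of nonzero weight in $A/C_2(A)$ are nilpotent, as are the values of any derivation of this algebra. So $\e$ vanishes on $A_n$ for $n\ne0$, and on $v_0A$ for every $v\in A$.

For homogeneous states $a,b$, define $\langle a,b\rangle$ by
$$\e(Y(a,z)b)=\langle a,b\rangle z^{-\wt a-\wt b}.$$
States of different weights need not be orthogonal. Skew-symmetry gives $\langle a,b\rangle=\pm\langle b,a\rangle$. The pairing is nondegenerate, because the states $b_na$ span $A$ whenever $a\ne0$ \cite[Corollary 4.2]{DM1}. On $A_1$ it restricts to the symmetric form $\e(a_1b)$. Let $R\subseteq A_1$ be the radical of this restriction.

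For $v\in A_1$, let $A=\bigoplus_\lambda A^\lambda$ be the decomposition into generalized eigenspaces of the derivation $v_0$. This is a grading of the vertex algebra $A$, and $\e$ vanishes on $A^\lambda$ for $\lambda\ne0$. So $A^\lambda$ pairs only with $A^{-\lambda}$. Write $b^0$ for the component of $b$ in $A^0$. If a mode $b_n$ commutes with $v_0$, then $b_n=(b^0)_n$. In particular,
\begin{equation}\label{zero}
(v^0)_0=v_0,\qquad(\omega^0)_0=L(-1),\qquad(\omega^0)_1=L(0).
\end{equation}

\begin{lem}\label{lnil}
If $a\in A_n$ and $n\le0$, then $\e(a)$ is the only eigenvalue of $o(a)$ on $A$.
\end{lem}

\pf
The commutator of $o(a)$ with a mode of a homogeneous state $b$ is a combination of modes of the states $a_ib$, $i\ge0$. These have lower weight than $b$. So $\operatorname{ad}o(a)$ acts locally nilpotently on modes, and the generalized eigenspaces of $o(a)$ are ideals. Hence there is just one eigenvalue. By (\ref{eps}) we have $\e(o(a)b)=\e(a)\e(b)$ for all $b$, so it is $\e(a)$. \qed

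\begin{lem}\label{lrad}
Let $v\in R$. Then the following hold:

\smallskip
(a) $v_0$ has no nonzero eigenvalue on $A$.

(b) $\e(L(1)v)=0$.
\end{lem}

\pf
(a) The space $R$ is stable under $v_0$, so by (\ref{zero}) we may replace $v$ by $v^0$. Then $v_1$ preserves each $A^\lambda$, and $\e\circ v_1=0$ on $A$. Let $a$ be an eigenvector for $v_0$ in the lowest weight space of $A^\lambda$. Then $v_1a=0$, so
$$[v_1,Y(a,z)]=\lambda zY(a,z).$$
Choose a homogeneous $b$ of least weight with $\langle a,b\rangle\ne0$. Apply the last identity to $b$, and then apply $\e$. The left side gives $0$, so $\lambda=0$.

(b) There is a state $v'\in A_{[1]}$ that equals $v+\frac12L(1)v$ plus terms of negative weight. By (a) and Lemma \ref{lnil},
$$Z_A(v',\tau)=\tfrac12\e(L(1)v)Z_A(\tau).$$
Suppose that $\e(L(1)v)\ne0$. By Theorem \ref{modular}, the function $F(\tau)=\tau^{-1}q^{g/24}Z_A(-1/\tau)$ is then a finite sum of terms $\tau^jq^sf(q)$ with $j\ge0$. If such a function tends to $0$ along the imaginary axis, it does so exponentially. But sharp growth says that $y|F(iy)|$ lies between two positive constants as $y\to\infty$. This is a contradiction. \qed

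By Lemma \ref{lrad}(b) there is $h\in A_1$ with $\e(L(1)v)=2\langle h,v\rangle$ for all $v\in A_1$. Decompose $A$ with respect to $h_0$, and set $U=A^0$.

\begin{lem}\label{lU}
We have $\bigoplus_{n\le0}U_n=\C\one$.
\end{lem}

\pf
The operator $K=(\omega^0)_2-2(h^0)_1$ preserves $U$ and lowers weights by $1$. By the choice of $h$, we have $\e\circ K=0$ on $U$.

Suppose that the Lemma is false, and let $n\le0$ be least with $U_n\cap\ker\e\ne0$. The operator $h_0$ is nilpotent on this space, so it kills some nonzero $a$ in it. Also $Ka=0$, since $U_{n-1}=0$. By (\ref{zero}),
$$[K,Y(a,z)]=\Big(z^2\frac d{dz}+2nz\Big)Y(a,z).$$
Choose $b\in U_l$ with $\langle a,b\rangle\ne0$ and $l$ least. Applying the identity to $b$ and then applying $\e$, we get $0=(n-l)\langle a,b\rangle$. So $l=n$, and $\langle a,b\rangle=\e(a_{2n-1}b)$. This vanishes by (\ref{eps}), because $n\le0$ and $\e(a)=0$. We have reached a contradiction. \qed

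\noindent{\bf Proof of Proposition \ref{pC}: }
By Lemma \ref{lU} it suffices to show that $U=A$. Assume not. Then $h^0\notin R$ by Lemma \ref{lrad}(a), so the form is nonzero on $U_1$. Choose $J\in U_1$ with $\langle J,J\rangle=1$. By Lemma \ref{lU} and skew-symmetry, $J_nJ=\delta_{n,1}\one$ for $n\ge0$. Thus $J$ generates a Heisenberg algebra $M(1)$.

Define $s\in\C$ by $(\omega^0)_2J=-2s\one$, and set
$$\omega'=\omega^0-\tfrac12J_{-1}J-sL(-1)J\in U_2.$$
Then $\omega'_nJ=0$ for $n\ge0$, so $\omega'$ commutes with $M(1)$. It follows that $\omega'_0\omega'=L(-1)\omega'$ and $\omega'_1\omega'=2\omega'$. Lemma \ref{lU} and skew-symmetry now show that $\omega'$ is a Virasoro vector, possibly zero. Let $B$ be the subalgebra that it generates. As $M(1)\otimes B\subseteq A$ and $g<3/2$, the growth of $B$ is less than $1/2$. Hence $B=\C$ or $B=L(c_{2,5},0)$.

Let $T\subseteq A$ be the space of states annihilated by $J_n$ and $\omega'_{n+1}$ for all $n>0$. By \cite[Theorem 1.7.3]{FLM} and complete reducibility over $B$, the space $A$ is generated from $T$ by the weight-raising modes of $J$ and $\omega'$. We will show that the numbers $\dim(T\cap A_n)$ are bounded. Then $g\le1+2/5$, which is the desired contradiction.

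We have $T=\bigoplus T(\lambda,\delta)$, where $\lambda$ is a generalized eigenvalue of $J_0$ and $\delta\in\{0,-1/5\}$ is an eigenvalue of $\omega'_1$. On $T(\lambda,\delta)$,
$$L(0)=\tfrac12J_0^2-sJ_0+\delta.$$
So each $T(\lambda,\delta)$ lies in a single weight space, and each weight space contains at most four nonzero ones. Since $L(0)$ is semisimple, $J_0$ acts as a scalar on $T(\lambda,\delta)$ if $\lambda\ne s$. Put $T(0)=T(0,0)\oplus T(0,-1/5)$, a finite-dimensional space. It is enough to prove that
\begin{equation}\label{bound}
\dim T(\lambda,\delta)\le\dim T(0)\qquad(\lambda\ne s).
\end{equation}

Suppose that $T(\lambda,\delta)\ne0$. By nondegeneracy of the pairing, $-\lambda$ is an eigenvalue of $J_0$ on $A$. A corresponding eigenvector $b$ of least weight lies in $T$. For $0\ne a\in T(\lambda,\delta)$ we have $Y(a,z)b\ne0$, because $A$ is simple \cite[Proposition 11.9]{DL}. Furthermore,
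\begin{align*}
[J_n,Y(a,z)]&=\lambda z^nY(a,z),\\
[(\omega^0)_{n+1},Y(a,z)]&=z^n\Big(z\frac d{dz}+(n+1)\wt a\Big)Y(a,z).
\end{align*}
So the coefficient of the lowest power of $z$ in $Y(a,z)b$ lies in $T(0)$. Filter $T(\lambda,\delta)$ by the order of $Y(a,z)b$ at $z=0$. The successive quotients then embed in distinct weight spaces of $T(0)$. This proves (\ref{bound}), and with it the Proposition. \qed

\section{Consequences of the main Theorem}

The first Corollary says that $V(7)$ cannot be obtained by either of the usual subalgebra constructions.

\begin{coro}
Let $V=W_{-38/7}(\mathfrak{so}_8)$.

\smallskip
(a) Let $L$ be a positive-definite even lattice, with any Virasoro element that makes $V_L$ a vertex operator algebra, and let $U$ be a simple rational vertex operator algebra. Then $V$ is not a conformal subalgebra of $V_L\otimes U$. In particular, it is not a kernel of screening operators there.

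(b) $V$ is not the fixed point subalgebra of a nontrivial group of automorphisms of a simple vertex operator algebra.
\end{coro}

\pf
Part (b) is immediate from Theorem \ref{main}(a). In (a), the algebra $V_L\otimes U$ is simple, so it would equal $V$. As $V_1=0$ this forces $L=0$, and then $V=U$ is rational, contrary to Proposition \ref{pA}. \qed

If the extension is required to be of CFT-type, there are infinitely many examples.

\begin{coro}
For every odd $u\ge7$, the $C_2$-cofinite vertex operator algebra $W_{-6+4/u}(\mathfrak{so}_8)$ has no proper conformal extension of CFT-type. In particular, it is not a conformal subalgebra of a rational vertex operator algebra of CFT-type.
\end{coro}

\pf
The proof of (\ref{generated}) uses only Proposition \ref{pB}, which holds for all such $u$. This gives the first assertion. The second follows from it and Proposition \ref{pA}. \qed

\begin{rem}
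{\rm Two related questions are not settled here. For $u>7$ we have not excluded simple extensions that fail to be of CFT-type, because Proposition \ref{pC} depends on the gap between the minimal growths $2/5$ and $1/2$. Also, Theorem \ref{main} concerns conformal embeddings only. It does not decide whether $V(7)$ is a vertex subalgebra of a rational vertex operator algebra with a different Virasoro element.}
\end{rem}

\end{document}
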